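\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\uV}{\underline{V}}
\newcommand{\uE}{\underline{E}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Cheeger constants on arbitrary quotients]{Dirichlet $p$-Laplacian eigenvalues and Cheeger constants on arbitrary quotients of graphs}
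\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and Wang identified the Cheeger constant of a weighted graph with that of its quotient by a group with finite orbits. We remove the finiteness assumption. The identity, and its analogue for the $p$-Laplacian, hold for every amenable closed group of automorphisms, unimodular or not, and no other closed group satisfies the identity on all its invariant graphs. For a fixed graph and an arbitrary group, or more generally an equitable partition, we give necessary and sufficient conditions for equality. These are different for $p>1$ and $p=1$: a non-amenable transitive group may preserve the Cheeger constant. As an application, we calculate the Cheeger constant of every graph with an amenable transitive group.
\end{abstract}
\maketitle

\section{Introduction}

Cheeger's isoperimetric constant \cite{Che70} controls the bottom of the spectrum of a manifold, and it does the same on graphs \cite{Dod84,AM85}. It is also the endpoint $p=1$ of the first eigenvalues of the $p$-Laplacians, see \cite{KM16,HW18}. Hua and Wang \cite[Theorem~1.3]{HW18} proved that
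\begin{equation}\label{e:HW}
h(G)=h(G/\Gamma),\qquad h_\infty(G)=h_\infty(G/\Gamma)
\end{equation}
whenever $\Gamma$ is a group of automorphisms of a weighted graph $G$ with finite orbits. Their proof uses the simplicity of the first eigenvalue on finite invariant sets, which do not exist when the orbits are infinite.

For linear operators, infinite orbits have been studied since the theorems of Kesten \cite{Kes59} and Brooks \cite{Bro81}. A quasi-transitive graph has Cheeger constant zero exactly when its group is amenable and unimodular \cite{SoW90,Sal92,BLPS99}. Saloff-Coste and Woess \cite{SW97,SW06} compared invariant transition operators with reduced operators on the orbit space. They obtained equality of spectral radii for amenable groups, and a converse for compact quotients. Amenable Riemannian coverings preserve the bottom of the spectrum \cite{BMP18}, and the converse holds if the bottom of the spectrum of the base is below its essential spectrum \cite{Pol22}. Ballmann and Polymerakis \cite{BP19} asked for a replacement of this assumption which gives an equivalence. Cheeger's inequality does not transfer these results to positive Cheeger constants. In this paper, we decide when the first identity in \eqref{e:HW} and its $p$-Laplacian analogue hold for an arbitrary group.

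Throughout, $G=(V,E,\nu,\mu)$ is a connected, locally finite graph with a positive vertex measure $\nu$ and positive symmetric edge weights $\mu$. Loops are allowed. Let $\vec E$ be the set of oriented edges. For $e=(x,y)$ write $e^-=x$, $e^+=y$ and $\bar e=(y,x)$. For $1\le p<\infty$ and $X\subset V$, set
\[
E_p(u)=\frac12\sum_{e\in\vec E}\mu_e|u(e^-)-u(e^+)|^p,\qquad
\lambda_{1,p}(X)=\inf_u\frac{E_p(u)}{\sum_x|u(x)|^p\nu_x},
\]
where $u\not\equiv0$ has finite support in $X$, and $\inf\emptyset=\infty$. Put $\partial W=\{e\in\vec E:e^-\in W,\ e^+\notin W\}$. By the co-area formula \cite[Proposition~1.1]{HW18}, $\lambda_{1,1}(X)$ is the Cheeger constant
\[
h(X)=\inf\{|\partial W|_\mu/|W|_\nu:\ \emptyset\ne W\subset X\text{ finite}\}.
\]
We write $\lambda_{1,p}(G)$ and $h(G)$ when $X=V$, and $h_\infty(G)=\sup h(V\setminus W)$, the supremum being over finite $W$.

The weights of an infinite orbit cannot simply be added up. We record rates instead, as in the edge-indexed graphs of \cite{BK90}.

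\begin{defi}\label{d:equitable}
An \emph{equitable projection} $\pi:G\to Q$ consists of a partition $\uV$ of $V$ into \emph{cells} and a partition $\uE$ of $\vec E$ into \emph{classes}, such that for every class $a$:
\begin{enumerate}
\item $\bar a=\{\bar e:e\in a\}$ is a class;
\item all edges of $a$ start in one cell $a^-$ and end in one cell $a^+$;
\item there is $q_a>0$ with $\sum_{e\in a,\,e^-=x}\mu_e=q_a\nu_x$ for all $x\in a^-$.
\end{enumerate}
The \emph{quotient} is $Q=(\uV,\uE,q)$, and $\pi$ sends a vertex to its cell and an edge to its class. For $\Omega\subset\uV$ we write $\hO=\pi^{-1}(\Omega)\subset V$.
\end{defi}

The orbits of any subgroup $\Gamma\le\Aut(G)$ on $V$ and $\vec E$ form an equitable projection, whose quotient we denote by $G/\Gamma$. Put $\Phi_p(s,t)=|s^{1/p}-t^{1/p}|^p$. For $F:\uV\to[0,\infty)$ and $\Omega\subset\uV$, define
\begin{equation}\label{e:quotient}
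\cE_p(F)=\frac12\sum_{a\in\uE}\Phi_p\big(q_aF(a^-),q_{\bar a}F(a^+)\big),\qquad
\lambda_{1,p}(\Omega)=\inf_F\frac{\cE_p(F)}{\|F\|},
\end{equation}
where $\|F\|=\sum_AF(A)$ and $F\not\equiv 0$ has finite support in $\Omega$. Set $h(\Omega)=\lambda_{1,1}(\Omega)$, and define $h(Q)$, $h_\infty(Q)$ as for $G$. We call $Q$ \emph{reversible} if there is $w:\uV\to(0,\infty)$ with $w_{a^-}q_a=w_{a^+}q_{\bar a}$ for all $a$. In that case $Q$ is an ordinary weighted graph and \eqref{e:quotient} gives its usual constants. For finite orbits it is the quotient graph of \cite{HW18}, see \S\ref{s:prelim}.

A \emph{profile} is a function $m:V\to[0,1]$ whose restriction to each cell is a finitely supported probability measure. It induces two probability measures on each class $a$, one from each end:
\begin{equation}\label{e:ab}
\alpha_e=\frac{m(e^-)\mu_e}{q_a\nu_{e^-}},\qquad
\beta_e=\frac{m(e^+)\mu_e}{q_{\bar a}\nu_{e^+}},\qquad e\in a.
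\end{equation}
Let $d_a(m)=\sum_{e\in a}|\alpha_e-\beta_e|$. Note that $d_a=d_{\bar a}$.

\begin{defi}
The projection $\pi$ is \emph{amenable over} a subgraph $S$ of $Q$ if, for any finitely many classes of $S$ and any $\varepsilon>0$, there is a profile $m$ with $d_a(m)<\varepsilon$ for each of these classes $a$. A set $\Omega\subset\uV$ is identified with its induced subgraph.
\end{defi}

The behaviour over the far part of the quotient is measured by
\[
\lambda^\pi_{1,p}(\hO)=\sup_{K\subset\uV\text{ finite}}\lambda_{1,p}(\hO\setminus\widehat K),\qquad h^\pi(\hO)=\lambda^\pi_{1,1}(\hO).
\]

\begin{thm}\label{t:p}
Let $\pi:G\to Q$ be an equitable projection, $\emptyset\ne\Omega\subset\uV$ and $1\le p<\infty$. Then
$\lambda_{1,p}(\hO)\ge\lambda_{1,p}(\Omega)$,
and equality holds in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\pi$ is amenable over $\Omega$;
\item $\lambda^\pi_{1,p}(\hO)=\lambda_{1,p}(\Omega)$.
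\end{enumerate}
If $p>1$ and $\Omega$ is connected, then equality holds in no other case.
\end{thm}

Case (ii) cannot occur if $\lambda_{1,p}(\Omega)<\sup_K\lambda_{1,p}(\Omega\setminus K)$, in particular if $\Omega$ is finite. Theorem~\ref{t:p} thus gives, on graphs and for all $p>1$, an equivalence of the kind asked for in \cite{BP19}.

Its last assertion is false for $p=1$, and we need a different criterion. A \emph{flow} is a function $\sigma:\uE\to[-1,1]$ with $\sigma_{\bar a}=-\sigma_a$. It is \emph{optimal} for $\Omega$ if
\[
\dv\sigma(A):=\sum_{a^-=A}q_a\sigma_a\ge h(\Omega)\qquad\text{for all }A\in\Omega.
\]
A \emph{minimizer} is a summable $F\ge0$, $F\not\equiv0$, supported in $\Omega$, with $\cE_1(F)=h(\Omega)\|F\|$. A class $a$ is \emph{ascending} for $F$ if $q_aF(a^-)\le q_{\bar a}F(a^+)$. We denote by $\partial^FW$ the set of edges of $\partial W$ whose class is ascending.

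\begin{thm}\label{t:one}
Let $\pi:G\to Q$ be an equitable projection and $\emptyset\ne\Omega\subset\uV$. There is an optimal flow $\sigma$, and for any such flow, with $\kappa=\dv\sigma-h(\Omega)$,
\begin{equation}\label{e:gap}
h(\hO)-h(\Omega)=\inf_{W}\frac{\sum_{e\in\partial W}(1-\sigma_{\pi(e)})\mu_e+\sum_{x\in W}\kappa(\pi(x))\nu_x}{|W|_\nu},
\end{equation}
where $W$ runs over the finite non-empty subsets of $\hO$. Suppose that we are not in case {\rm(ii)} of Theorem~\ref{t:p}, i.e. that $h^\pi(\hO)>h(\Omega)$.
\begin{enumerate}[\rm(a)]
\item If $Q$ is reversible, then $h(\hO)=h(\Omega)$ if and only if $\pi$ is amenable over some connected $U\subset\Omega$ with $h(U)=h(\Omega)$.
\item If $\sup_{A\in\Omega}\sum_{a^-=A}q_a<\infty$, then $h(\hO)=h(\Omega)$ if and only if there is a minimizer $F$ such that
\[
\inf\big\{|\partial^FW|_\mu/|W|_\nu:\ \emptyset\ne W\subset\pi^{-1}\{F>0\}\text{ finite}\big\}=0.
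\]
\end{enumerate}
\end{thm}

We now return to groups. With the topology of pointwise convergence, $\Aut(G)$ is locally compact. A subgroup has the same orbits on $V$ and $\vec E$ as its closure, so it suffices to consider closed subgroups. Those with finite orbits are exactly the compact ones. The next theorem replaces ``compact'' by ``amenable'' in the theorem of Hua and Wang, and shows that one cannot go further.

\begin{thm}\label{t:group}
Let $\Gamma$ be a closed subgroup of $\Aut(G)$ and $Q=G/\Gamma$.
\begin{enumerate}[\rm(a)]
\item If $\Gamma$ is amenable, then $\lambda_{1,p}(\hO)=\lambda_{1,p}(\Omega)$ for all $\Omega\subset\uV$ and $1\le p<\infty$. Moreover,
\[
h(G)=h(G/\Gamma),\qquad
h_\infty(G)=\begin{cases}h_\infty(G/\Gamma)&\text{if the orbits are finite},\\ h(G/\Gamma)&\text{if the orbits are infinite}.\end{cases}
\]
\item If $\Gamma$ is not amenable, then there is a connected, locally finite, $\Gamma$-invariant weighted graph $G'$ on $V$ with $h(G')>h(G'/\Gamma)$.
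\item The projection is amenable over a connected $\Omega\subset \uV$ if and only if the stabilizer of a connected component of $\hO$ is amenable. If $\Gamma$ is unimodular, then $Q$ is reversible.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item By (c), Theorem~\ref{t:one}(a) applies to all unimodular groups, including all discrete ones. Theorem~\ref{t:one}(b) applies to all groups if $\Omega$ is finite or the weighted degree is bounded, as it is for normalized Laplacians. For non-reversible quotients of unbounded degree, our only necessary and sufficient condition at $p=1$ is the vanishing of \eqref{e:gap}.
\item For a fixed graph, one might expect that $h(G)=h(G/\Gamma)$ forces $\Gamma$ to be amenable. This is false even for transitive groups, see Example~\ref{x:product}.
\item For $p=2$, the comparison with $G/\Gamma$ and the equality for amenable groups go back to \cite{SW97}. The $\ell^s$ results there concern norms of linear operators, and not the $p$-Laplacian or the Cheeger constant.
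\end{enumerate}
\end{rem}

For a transitive group the quotient has one vertex, and everything is explicit. Let $\Gamma_x$ denote the stabilizer of $x$, and put $\delta(x,y)=\#(\Gamma_yx)/\#(\Gamma_xy)$.

\begin{thm}\label{t:transitive}
Let $\Gamma\le\Aut(G)$ be closed and transitive, and let $\nu\equiv1$. Then for any $x\in V$ and $1\le p<\infty$,
\begin{equation}\label{e:transitive}
\lambda_{1,p}(G)\ge\frac12\sum_{y\sim x}\mu_{xy}\big|1-\delta(x,y)^{1/p}\big|^p .
\end{equation}
For $p>1$, equality holds if and only if $\Gamma$ is amenable. For $p=1$, it holds if and only if
\[
\inf_{\emptyset\ne W\text{ finite}}\frac{\#\{(y,z)\in\partial W:\delta(y,z)\ge1\}}{\#W}=0,
\]
which is the case if $\Gamma$ is amenable. In particular, if $\Gamma$ is amenable and $\mu\equiv1$, then $h(G)$ is an integer.
\end{thm}

A continuous relative of the case $p=1$ is the formula of Peyerimhoff and Samiou \cite{PS04} for simply connected solvable Lie groups.

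In \S2 we compare the energies on $G$ and $Q$. In \S3 we prove Theorem~\ref{t:p}, and in \S4 we prove Theorem~\ref{t:one}. In \S5 we turn to group actions and prove Theorem~\ref{t:group}. Transitive graphs and Theorem~\ref{t:transitive} are treated in \S6. The Appendix contains examples which separate the cases of these theorems.

\section{Preliminary}\label{s:prelim}

Fix an equitable projection $\pi:G\to Q$. Since $G$ is connected and locally finite, so is $Q$.

Suppose that $Q$ is reversible. Substituting $F=wf^p$ with $f\ge0$ gives
\[
\cE_p(F)=\frac12\sum_aw_{a^-}q_a|f(a^-)-f(a^+)|^p,\qquad\|F\|=\sum_Af(A)^pw_A .
\]
So \eqref{e:quotient} is the usual first eigenvalue for the vertex measure $w$ and the edge weights $w_{a^-}q_a$. Loops may then be deleted and parallel edges merged.

If the cells are finite, we can take $w_A=|A|_\nu$, for which $w_{a^-}q_a=\sum_{e\in a}\mu_e$. These are the weights used in \cite{HW18}. In this case the profile $m(x)=\nu_x/|\pi(x)|_\nu$ has $d_a(m)=0$ for every $a$, so $\pi$ is amenable over $Q$.

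\begin{rem}
Take as classes the sets of edges from one cell to another. For finite cells, condition (3) of Definition~\ref{d:equitable} can always be arranged for $a^-=a^+$ by adding loops to $G$, which changes no energy. Hence Theorem~\ref{t:p} gives \eqref{e:HW} for all almost equitable partitions \cite{Mug13} into finite cells, with no group present. The spheres of a weakly spherically symmetric graph \cite{KLW13} are an example.
\end{rem}

Let $g\ge0$ be finitely supported on $V$. Its \emph{pushdown} is $F(A)=\sum_{x\in A}g(x)\nu_x$, and we write $\|g\|=\|F\|$. For $g=u^2$ this is the square of the pushdown of $u$ used in \cite{BMP18}. Choose a profile $m$ with
\begin{equation}\label{e:factor}
g(x)\nu_x=F(\pi(x))\,m(x).
\end{equation}
Conversely, any finitely supported $F\ge0$ and any profile define such a $g$. Put
\[
s_a=q_aF(a^-),\qquad t_a=q_{\bar a}F(a^+)=s_{\bar a}.
\]
By \eqref{e:ab}, we have $\mu_eg(e^-)=s_a\alpha_e$ and $\mu_eg(e^+)=t_a\beta_e$ for $e\in a$. As $\Phi_p$ is homogeneous of degree one,
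\begin{equation}\label{e:split}
\begin{gathered}
E_p(g^{1/p})=\cE_p(F)+\frac12\sum_{a\in\uE}J_a(g),\\
J_a(g):=\sum_{e\in a}\Phi_p(s_a\alpha_e,t_a\beta_e)-\Phi_p(s_a,t_a).
\end{gathered}
\end{equation}
We estimate $J_a$ by convexity of the $\ell^p$ norm, which is also the tool in the uniqueness proof of \cite{HW18}.

\begin{lemma}\label{l:convex}
Let $\alpha,\beta$ be finitely supported probability vectors, let $s,t\ge0$, and put $J(s,t,\alpha,\beta)=\sum_e\Phi_p(s\alpha_e,t\beta_e)-\Phi_p(s,t)$.
\begin{enumerate}[\rm(a)]
\item $0\le J\le(s+t)\|\alpha-\beta\|_1$, and $J=0$ if $st=0$.
\item Let $p>1$. If $s_n\to s>0$, $t_n\to t>0$ and $J(s_n,t_n,\alpha^n,\beta^n)\to0$, then $\|\alpha^n-\beta^n\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle inequality in $\ell^p$ for the vectors $(s_i^{1/p})_i$ and $(t_i^{1/p})_i$ gives
\begin{equation}\label{e:sub}
\Phi_p\Big(\sum_is_i,\sum_it_i\Big)\le\sum_i\Phi_p(s_i,t_i).
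\end{equation}
For $p>1$ this is strict unless the two vectors are linearly dependent.

(a) By \eqref{e:sub}, $J\ge0$. Put $\gamma_e=\min\{\alpha_e,\beta_e\}$. By \eqref{e:sub} and $\Phi_p(s',t')\le s'+t'$,
\[
\Phi_p(s\alpha_e,t\beta_e)\le\gamma_e\Phi_p(s,t)+s(\alpha_e-\gamma_e)+t(\beta_e-\gamma_e).
\]
Summing over $e$ gives the upper bound. The last claim follows from $\Phi_p(s,0)=\Phi_p(0,s)=s$.

(b) By the strict form of \eqref{e:sub}, the continuous function $\psi(\theta)=\Phi_p(\theta,1-\theta)$ is strictly convex on $[0,1]$. Omitting the $e$ with $\alpha^n_e=\beta^n_e=0$, define
\[
\rho_e=\frac{s_n\alpha^n_e+t_n\beta^n_e}{s_n+t_n},\qquad
\theta_e=\frac{s_n\alpha^n_e}{s_n\alpha^n_e+t_n\beta^n_e}.
\]
Let $P_n$ be the probability measure on $[0,1]$ which puts mass $\rho_e$ at $\theta_e$. Its mean is $\theta_n=s_n/(s_n+t_n)$, and
\[
\int\psi\,dP_n-\psi(\theta_n)=\frac{J(s_n,t_n,\alpha^n,\beta^n)}{s_n+t_n}\to0 .
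\]
Every weak limit point of $(P_n)$ therefore gives equality in Jensen's inequality, so it is the point mass at $s/(s+t)$. Hence
\[
\frac{s_nt_n}{(s_n+t_n)^2}\|\alpha^n-\beta^n\|_1=\sum_e\rho_e|\theta_e-\theta_n|=\int|\theta-\theta_n|\,dP_n(\theta)\to0.\qedhere
\]
\end{proof}

\section{First eigenvalues of Dirichlet $p$-Laplacians on quotients}

We begin with the inequality and the sufficiency of amenability.

\begin{prop}\label{p:compare}
For $\Omega\subset\uV$ and $1\le p<\infty$, we have $\lambda_{1,p}(\hO)\ge\lambda_{1,p}(\Omega)$. Equality holds if $\pi$ is amenable over $\Omega$.
\end{prop}

\begin{proof}
Since $E_p(|u|)\le E_p(u)$, it suffices to use test functions $u=g^{1/p}$ with $g\ge0$. The inequality then follows from \eqref{e:split} and $J_a\ge0$.

Now let $\pi$ be amenable over $\Omega$, and let $F$ have finite support $K\subset\Omega$. Choose a profile with $d_a(m)<\varepsilon$ for the finitely many classes with both ends in $K$, and define $g$ by \eqref{e:factor}. By Lemma~\ref{l:convex}(a), $J_a(g)\le(s_a+t_a)\varepsilon$ for these classes, and $J_a(g)=0$ for all others. Letting $\varepsilon\to0$ in \eqref{e:split} gives $\lambda_{1,p}(\hO)\le\cE_p(F)/\|F\|$.
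\end{proof}

For the converse, we first prevent a minimizing sequence from escaping to infinity in $Q$. A cutoff of this kind is used for Riemannian coverings in \cite{BMP18b,Pol22}.

\begin{lemma}\label{l:limit}
Let $1\le p<\infty$ and suppose that $\lambda:=\lambda_{1,p}(\Omega)=\lambda_{1,p}(\hO)<\lambda^\pi_{1,p}(\hO)$. Then there are $g_n\ge0$, finitely supported in $\hO$, with pushdowns $F_n$, such that
\begin{enumerate}[\rm(a)]
\item $\|g_n\|=1$, $E_p(g_n^{1/p})\to\lambda$, $\cE_p(F_n)\to\lambda$, and $J_a(g_n)\to0$ for every $a$;
\item $F_n$ converges pointwise to a function $F$ with $0<\|F\|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a normalized minimizing sequence for $\lambda_{1,p}(\hO)$. Since $\cE_p(F_n)\ge\lambda$ and $J_a\ge0$, (a) follows from \eqref{e:split}. Passing to a subsequence, $F_n\to F$ pointwise, and $\|F\|\le1$ by Fatou's lemma.

Suppose that $F\equiv0$. For a finite $K\subset\uV$, let $g_n'=g_n\one_{V\setminus\widehat K}$. Then $\|g_n'\|\to1$ and
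\[
E_p\big((g_n')^{1/p}\big)\le E_p(g_n^{1/p})+\sum_{a^-\notin K,\ a^+\in K}q_aF_n(a^-).
\]
The last sum has finitely many terms, so it tends to $0$. Thus $\lambda_{1,p}(\hO\setminus\widehat K)\le\lambda$ for all $K$, contrary to the assumption.
\end{proof}

Below, $m^n$ is a profile of $g_n$ as in \eqref{e:factor}. The quantities $s^n_a,t^n_a,\alpha^n,\beta^n$ belong to $g_n$, and $s_a,t_a$ belong to the limit $F$.

\begin{proof}[Proof of Theorem~\ref{t:p}]
The inequality and case (i) are Proposition~\ref{p:compare}. Case (ii) follows from $\lambda_{1,p}(\hO)\le\lambda^\pi_{1,p}(\hO)$.

Let $p>1$ and let $\Omega$ be connected. Suppose that equality holds and (ii) fails, and take $g_n$, $F_n$, $F$ from Lemma~\ref{l:limit}.

We claim that $F>0$ on $\Omega$. Otherwise some $B\in\Omega$ with $F(B)=0$ has a neighbour where $F$ is positive. For $\tau>0$, the difference $\cE_p(F_n+\tau\one_B)-\cE_p(F_n)$ involves only the finitely many classes incident to $B$. It therefore converges to the same finite sum evaluated at $F$, which we call $\Theta(\tau)$. Since $\cE_p(F_n+\tau\one_B)\ge\lambda(1+\tau)$, we have $\Theta(\tau)\ge0$.

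On the other hand, a class $a$ with $a^+=B$ and $F(a^-)>0$ contributes to $\Theta(\tau)$, together with $\bar a$,
\[
\big|s_a^{1/p}-(q_{\bar a}\tau)^{1/p}\big|^p-s_a=-p\,s_a^{1-1/p}(q_{\bar a}\tau)^{1/p}+o(\tau^{1/p}),\qquad\tau\to0.
\]
There is at least one such class. The remaining classes incident to $B$ have $F=0$ at both ends and contribute $O(\tau)$. As $p>1$, we get $\Theta(\tau)<0$ for small $\tau$. This contradiction proves the claim.

Hence $s_a,t_a>0$ for each class $a$ with both ends in $\Omega$. Since $J_a(g_n)\to0$, Lemma~\ref{l:convex}(b) gives $d_a(m^n)\to0$. So $\pi$ is amenable over $\Omega$.
\end{proof}

\section{Cheeger constants of quotients}

For $p=1$ both the positivity of $F$ and the strict convexity are lost. We replace them by the duality between cuts and flows, which is classical for ordinary networks, see \cite[\S6.1]{LP16}. In this section $h=h(\Omega)$.

\begin{lemma}\label{l:flow}
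There is an optimal flow $\sigma$ for $\Omega$. For any such flow put $\kappa=\dv\sigma-h$. If $g\ge0$ is finitely supported in $\hO$, then $D(g):=E_1(g)-h\|g\|$ satisfies
\begin{equation}\label{e:D}
D(g)=\sum_{e\in\vec E}(1-\sigma_{\pi(e)})\mu_e\big(g(e^-)-g(e^+)\big)_++\sum_{x}\kappa(\pi(x))g(x)\nu_x .
\end{equation}
If $F\ge0$ is summable, supported in $\Omega$, and $\sum_as_a<\infty$, then
\begin{equation}\label{e:DQ}
\cE_1(F)-h\|F\|=\sum_a(1-\sigma_a)(s_a-t_a)_++\sum_A\kappa(A)F(A).
\end{equation}
All terms on the right-hand sides are non-negative.
\end{lemma}

\begin{proof}
For any flow $\sigma$, antisymmetry and $t_a=s_{\bar a}$ give
\begin{equation}\label{e:green}
\sum_a\sigma_a(s_a-t_a)_+=\frac12\sum_a\sigma_a(s_a-t_a)=\sum_a\sigma_as_a=\sum_AF(A)\dv\sigma(A).
\end{equation}
In particular $\cE_1(F)=\max_\sigma\sum_AF(A)\dv\sigma(A)$. For finite non-empty $K\subset\Omega$, the finite-dimensional minimax theorem yields
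\begin{equation}\label{e:minimax}
h(K)=\max_\sigma\min_{A\in K}\dv\sigma(A).
\end{equation}
Since $h(K)\ge h$, the closed sets $\{\sigma:\dv\sigma\ge h\text{ on }K\}$ in the compact space $[-1,1]^{\uE}$ have the finite intersection property. A flow in their intersection is optimal.

Subtracting \eqref{e:green} from $\cE_1(F)=\sum_a(s_a-t_a)_+$ gives \eqref{e:DQ}. The same computation on $G$ gives \eqref{e:D}, because $\sum_{e^-=x}\sigma_{\pi(e)}\mu_e=\nu_x\dv\sigma(\pi(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Formula \eqref{e:gap} is \eqref{e:D} for $g=\one_W$. Fix an optimal flow $\sigma$.

\emph{Sufficiency.} In (a), Proposition~\ref{p:compare} gives $h\le h(\hO)\le h(\widehat U)=h(U)=h$.

In (b), the degree bound allows us to apply \eqref{e:DQ} to the minimizer $F$. It shows that $\kappa=0$ on $\{F>0\}$, and that $\sigma_a=1$ unless $a$ is ascending. Hence $D(\one_W)\le2|\partial^FW|_\mu$ for finite $W\subset\pi^{-1}\{F>0\}$, and so $h(\hO)=h$.

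\emph{Necessity.} Suppose that $h(\hO)=h<h^\pi(\hO)$, and take $g_n$, $F_n$, $F$ from Lemma~\ref{l:limit} with $p=1$. Then $D(g_n)\to0$. Call a class $a$ \emph{unsaturated} if $\sigma_a<1$. By \eqref{e:D}, we have $\kappa F=0$ on $\Omega$, and for every unsaturated $a$,
\begin{equation}\label{e:unsat}
\sum_{e\in a}(s^n_a\alpha^n_e-t^n_a\beta^n_e)_+\to0,\qquad\text{hence}\quad s_a\le t_a .
\end{equation}

(a) Put $\phi=F/w$. By \eqref{e:unsat}, $\phi(a^-)\le\phi(a^+)$ for unsaturated $a$. For a cell $A$ with $F(A)>0$, let $R(A)$ consist of $A$ and all cells that can be reached from $A$ along unsaturated classes. Then $R(A)$ is connected, and $\phi\ge\phi(A)>0$ on it. In particular $R(A)\subset\Omega$.

Every class leaving $R(A)$ has $\sigma_a=1$. Therefore restricting $g_n$ to $\pi^{-1}R(A)$ increases no term of \eqref{e:D}. The restrictions have mass at least $F_n(A)$, which tends to $F(A)>0$. It follows that
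\begin{equation}\label{e:R}
h\le h(R(A))\le h(\pi^{-1}R(A))\le h .
\end{equation}
Choose a finite $K$ with $h(\hO\setminus\widehat K)>h$. By \eqref{e:R}, every $R(A)$ meets $K$.

Among the cells $A\in K$ with $F(A)>0$, choose one for which $\#(R(A)\cap K)$ is smallest, and put $U=R(A)$. Given $B\in U$, pick $A'\in R(B)\cap K$. Then $R(A')\subset U$, so minimality gives $R(A')\cap K=U\cap K$. Thus $A\in R(A')$, and
\[
\phi(A)\le\phi(B)\le\phi(A')\le\phi(A).
\]
So $\phi$ is constant on $U$, and $s_a=t_a>0$ for each class $a$ with both ends in $U$. One of $a$ and $\bar a$ is unsaturated, say $a$. By \eqref{e:unsat},
\[
\frac{s_a}2\,d_a(m^n)=\sum_{e\in a}(s_a\alpha^n_e-t_a\beta^n_e)_+\to0 .
\]
Hence $\pi$ is amenable over $U$, and $h(U)=h$ by \eqref{e:R}.

(b) The degree bound gives $\sum_as_a<\infty$. All terms on the right of \eqref{e:DQ} vanish for $F$, so $F$ is a minimizer. For an ascending class $a$, the identity $2r_+=|r|+r$ gives
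\begin{equation}\label{e:asc}
\sum_{e\in a}(s^n_a\alpha^n_e-t^n_a\beta^n_e)_+=(s^n_a-t^n_a)_++\frac12J_a(g_n)\to0 .
\end{equation}
Let $g_n'$ be the function with pushdown $\min\{F_n,F\}$ and profile $m^n$. It is finitely supported in $\pi^{-1}\{F>0\}$, and $\|g'_n\|\to\|F\|>0$. Since $\min\{F_n,F\}-F_n\to0$ pointwise, \eqref{e:asc} implies that
\[
I_a(n):=\sum_{e\in a}\mu_e\big(g_n'(e^-)-g_n'(e^+)\big)_+\to0
\]
for each ascending $a$. Also $I_a(n)\le s_a$. By dominated convergence,
\[
\int_0^\infty\big|\partial^F\{g_n'>\tau\}\big|_\mu\,d\tau=\sum_{a\text{ ascending}}I_a(n)\to0,
\]
whereas $\int_0^\infty|\{g_n'>\tau\}|_\nu\,d\tau=\|g_n'\|\to\|F\|$. Suitable level sets of the $g_n'$ are the required sets $W$.
\end{proof}

\section{Cheeger constants on symmetric graphs}

Let $\Gamma\le\Aut(G)$ be closed, with left Haar measure $\vol$. The stabilizers $\Gamma_x$ are compact and open. If $a$ is the orbit of $(x,y)$, then the number of edges of $a$ starting at $x$ is
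\[
n_a=\#(\Gamma_xy)=\vol(\Gamma_x)/\vol(\Gamma_x\cap\Gamma_y).
\]
Consequently, for $e\in a$,
\begin{equation}\label{e:orbit}
q_a=\frac{n_a\mu_{xy}}{\nu_x},\qquad\frac{n_a}{n_{\bar a}}=\frac{\vol(\Gamma_x)}{\vol(\Gamma_y)},\qquad
\alpha_e=\frac{m(e^-)}{n_a},\qquad\beta_e=\frac{m(e^+)}{n_{\bar a}} .
\end{equation}
In particular $d_a(m)$ does not depend on the weights.

We use the following standard facts, see \cite[Appendix~G]{BHV08}. Amenability of locally compact groups passes to closed subgroups and extensions, and compact and abelian groups are amenable. For a measure $\eta$ on a group $H$, let $\eta s$ be its image under $\gamma\mapsto\gamma s$. \emph{Reiter's criterion} says that $H$ is amenable if and only if, for every compact $L\subset H$ and $\varepsilon>0$, there is an absolutely continuous probability measure $\eta$ on $H$ with $\|\eta s-\eta\|_1<\varepsilon$ for all $s\in L$. One may take $\eta$ compactly supported. The criterion also shows that a directed union of amenable open subgroups is amenable.

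\subsection{Amenable projections and amenable groups}
The next lemma is a local form of \cite[Theorem~3.9]{BLPS99}, which treats transitive actions.

\begin{lemma}\label{l:group}
Let $S$ be a connected subgraph of $G/\Gamma$, let $C$ be a connected component of its preimage, and let $H$ be the stabilizer of $C$ in $\Gamma$. Then $\pi$ is amenable over $S$ if and only if $H$ is amenable.
\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the components, so $H$ contains every element which maps some vertex of $C$ into $C$. Hence $H$ is open, and two edges of $C$ in the same class lie in one $H$-orbit. Since paths in $S$ can be lifted, $C$ meets every cell of $S$.

Suppose that $H$ is amenable. Choose $x_A\in C\cap A$ for each cell $A$ of $S$, and fix finitely many classes of $S$. For each such class $a$, let $N_a$ be the finite set of edges of $a$ which start at $x_{a^-}$ or end at $x_{a^+}$. These edges lie in $C$. Fix $e_a\in N_a$ and write each $e\in N_a$ as $e=s_ee_a$ with $s_e\in H$. Take a compactly supported probability measure $\eta$ on $H$ with $\|\eta s_e-\eta\|_1<\varepsilon$ for all these $s_e$, and let $\gamma$ have law $\eta$.

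On each cell $A$ of $S$, define $m$ as the law of $\gamma x_A$, which is finitely supported. By \eqref{e:orbit}, both $\alpha$ and $\beta$ are averages of laws of $\gamma e$ with $e\in N_a$. Each of these laws is within $\varepsilon$ of the law of $\gamma e_a$. So $d_a(m)<2\varepsilon$.

Conversely, suppose that $\pi$ is amenable over $S$. Fix $x_0\in C$ and a compact $L\subset H$. The set $L^{-1}x_0$ is finite. Join each of its points to $x_0$ by a path in $C$, and let $\ell\ge1$ bound the lengths of these paths. Choose a profile with $d_a(m)<\varepsilon/\ell$ for all classes that occur on them.

For $x\in V$, let $\eta_x$ be the measure on $\Gamma$ with density $\gamma\mapsto m(\gamma x)/\vol(\Gamma_x)$. It is the only probability measure which is right $\Gamma_x$-invariant and under which $\gamma x$ has law $m|_{\pi(x)}$. This characterization shows that $\eta_xs=\eta_{s^{-1}x}$ for $s\in\Gamma$.

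For an edge $e=(x,y)\in a$, the densities of $\eta_x$ and $\eta_y$ are constant on each coset $\gamma(\Gamma_x\cap\Gamma_y)$. By \eqref{e:orbit}, the two measures give this coset the masses $\alpha_{\gamma e}$ and $\beta_{\gamma e}$. Hence $\|\eta_x-\eta_y\|_1=d_a(m)$. Summing along the paths gives
\[
\|\eta_{x_0}s-\eta_{x_0}\|_1<\varepsilon,\qquad s\in L.
\]
Finally, write $\Gamma=\bigsqcup_i\gamma_iH$. The map $\Gamma\to H$, $\gamma_i\gamma\mapsto\gamma$ for $\gamma\in H$, commutes with right translations by $H$. It preserves absolute continuity, since $H$ is open. The image of $\eta_{x_0}$ therefore satisfies Reiter's criterion on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:group}\,{\rm(a)} and {\rm(c)}]
The first statement of (c) is Lemma~\ref{l:group}. If $\Gamma$ is unimodular, then $w_{\pi(x)}=\nu_x/\vol(\Gamma_x)$ is well defined. For the class $a$ of $(x,y)$, we have $w_{a^-}q_a=\mu_{xy}/\vol(\Gamma_x\cap\Gamma_y)$, which is symmetric in $x$ and $y$. This proves (c).

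If $\Gamma$ is amenable, then $\pi$ is amenable over $Q$ by Lemma~\ref{l:group}, and hence over every $\Omega$. Proposition~\ref{p:compare} gives $\lambda_{1,p}(\hO)=\lambda_{1,p}(\Omega)$.

As $G$ is connected and locally finite, the orbits are either all finite or all infinite. In the first case the finite sets $\widehat K$ exhaust $V$, so
\[
h_\infty(G)=\sup_Kh(V\setminus\widehat K)=\sup_Kh(\uV\setminus K)=h_\infty(G/\Gamma).
\]
In the second case the orbits are unbounded, so any finite set can be moved off any other by an element of $\Gamma$. Then $h_\infty(G)=h(G)=h(G/\Gamma)$.
\end{proof}

\subsection{Non-amenable groups}

\begin{proof}[Proof of Theorem~\ref{t:group}\,{\rm(b)}]
Fix $x_0\in V$ and let $A$ be its orbit. The kernel $\Gamma^0$ of the modular function contains $\Gamma_{x_0}$, so it is open. It is non-amenable, because $\Gamma/\Gamma^0$ is abelian. Hence there is a finite $T\subset\Gamma^0\setminus\Gamma_{x_0}$ such that the open subgroup $\langle\Gamma_{x_0},T\rangle$ is non-amenable.

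Let $\mu^0$ be the indicator function of the edges $\{\gamma x_0,\gamma sx_0\}$, where $\gamma\in\Gamma$ and $s\in T$. They form a locally finite graph on $A$. Let $G'$ have the edge weights $\mu+M\mu^0$ and an invariant vertex measure $\nu'$ equal to $1$ on $A$. The number $M>0$ and the other values of $\nu'$ will be chosen below.

The cell $A$ and the finitely many classes of $\mu^0$-edges form a connected subgraph $S$ of $G'/\Gamma$. For these classes $n_a=n_{\bar a}$, by \eqref{e:orbit} and $\vol(s\Gamma_{x_0}s^{-1})=\vol(\Gamma_{x_0})$. So they contribute nothing to the energy \eqref{e:quotient} of $F=\one_A$, and
\begin{equation}\label{e:upper}
h(G'/\Gamma)\le\sum_y\mu_{x_0y}.
\end{equation}

Next we bound $h(G')$ from below. Let $g\ge0$ be finitely supported, and put $\Sigma_B=\sum_{x\in B}g(x)$ for each cell $B$. The component of $x_0$ in the preimage of $S$ is stabilized by $\langle\Gamma_{x_0},T\rangle$. By Lemma~\ref{l:group} there is $c>0$, independent of $M$ and $\nu'$, such that $\max_{a\in S}d_a(m)\ge2c$ for every profile. For $a\in S$ and a profile $m$ of $g$, we have $\sum_{e\in a}|g(e^-)-g(e^+)|=n_ad_a(m)\Sigma_A$. Thus the energy $E_1'$ of $G'$ satisfies
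\begin{equation}\label{e:lower1}
E_1'(g)\ge E_1(g)+Mc\,\Sigma_A .
\end{equation}
In the original graph, $|s_a-t_a|\le2E_1(g)$ for every class $a$, by \eqref{e:split}. Applying this along a path from $A$ to $B$ in $G/\Gamma$ gives a constant $C_B>0$, independent of $g$, with
\[
\Sigma_B\le C_B\big(E_1(g)+\Sigma_A\big).
\]
Given $\varepsilon\in(0,1)$, choose the values $\nu'_B>0$, $B\ne A$, so that $\sum_{B\ne A}\nu'_BC_B\le\varepsilon$. Then
\[
\sum_xg(x)\nu'_x\le\varepsilon E_1(g)+2\Sigma_A .
\]
Together with \eqref{e:lower1}, this gives $h(G')\ge\min\{1/\varepsilon,Mc/2\}$. For small $\varepsilon$ and large $M$, this exceeds the right-hand side of \eqref{e:upper}.
\end{proof}

\section{Cheeger constants on transitive graphs}

\begin{proof}[Proof of Theorem~\ref{t:transitive}]
The quotient has a single cell, so
\[
\lambda_{1,p}(G/\Gamma)=\frac12\sum_a\Phi_p(q_a,q_{\bar a})=\frac12\sum_aq_a\Phi_p(1,q_{\bar a}/q_a).
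\]
By \eqref{e:orbit}, $q_a=n_a\mu_{xy}$ and $q_{\bar a}/q_a=\delta(x,y)$ for $(x,y)\in a$. Hence $\lambda_{1,p}(G/\Gamma)$ is the right-hand side of \eqref{e:transitive}.

Case (ii) of Theorem~\ref{t:p} cannot occur for a finite quotient. So the inequality and the statement for $p>1$ follow from Theorem~\ref{t:p} and Lemma~\ref{l:group}.

For $p=1$, the minimizers are the positive constants, and the ascending edges are those with $\delta\ge1$. Since $\mu$ takes finitely many values, the criterion is Theorem~\ref{t:one}(b). If $\Gamma$ is amenable, equality holds by Theorem~\ref{t:group}(a). If moreover $\mu\equiv1$, then $h(G)$ is the sum of the integers $|n_a-n_{\bar a}|$ over the unordered pairs $\{a,\bar a\}$.
\end{proof}

For finitely many orbits, Theorem~\ref{t:group}(a) and \eqref{e:minimax} give the following.

\begin{coro}
If an amenable closed subgroup of $\Aut(G)$ has finitely many orbits, then
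\[
h(G)=\max_\sigma\min_{A\in\uV}\dv\sigma(A).
\]
This is a finite linear program. In particular, $h(G)$ is rational if the weights are rational.
\end{coro}

\appendix
\section{Examples}

Let $\T_k$, $k\ge2$, be the $(k+1)$-regular tree. Fix an end, so that each vertex has one parent and $k$ children. The stabilizer $\Aff(\T_k)$ of this end is transitive and amenable, while $\Aut(\T_k)$ is non-amenable \cite{Neb88}. All weights below are $1$ unless stated otherwise.

\subsection{Direct products of trees}

\begin{example}\label{x:product}
In the direct product of $\T_k$ and $\T_l$, the vertices $(x,y)$ and $(x',y')$ are adjacent if $x\sim x'$ and $y\sim y'$. Let $G$ be one of its two components. Let $\Gamma_0$ and $\Gamma$ be the stabilizers of $G$ in $\Aff(\T_k)\times\Aff(\T_l)$ and in $\Aff(\T_k)\times\Aut(\T_l)$ respectively. Both are closed transitive subgroups of $\Aut(G)$. The first is amenable and the second is not.

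For $\Gamma_0$ there are two pairs of classes, with $(n_a,n_{\bar a})=(1,kl)$ and $(l,k)$. By Theorem~\ref{t:transitive},
\[
\lambda_{1,p}(G)=\big((kl)^{1/p}-1\big)^p+\big|k^{1/p}-l^{1/p}\big|^p,\qquad h(G)=kl-1+|k-l|.
\]
For $\Gamma$ there is one pair, with $(n_a,n_{\bar a})=(l+1,k(l+1))$. So $h(G/\Gamma)=(l+1)(k-1)$, and
\[
h(G)-h(G/\Gamma)=2(l-k)_+ .
\]
Thus for $k\ge l$ the non-amenable transitive group $\Gamma$ preserves the Cheeger constant, although $\lambda_{1,p}(G)>\lambda_{1,p}(G/\Gamma)$ for every $p>1$. In particular, Theorem~\ref{t:one}(a) is false without reversibility. Since all $\Gamma$-invariant weights on $G$ are constant, the example also shows that new edges are needed in Theorem~\ref{t:group}(b).
\end{example}

\subsection{Unimodular examples}

\begin{example}
Attach four leaves to each vertex of $\T_2$, and mark one of the four. Let $\Gamma$ be the group of automorphisms which preserve the marking. The cells are the tree $A$, the marked leaves $B$, and the unmarked leaves $C$. The quotient is reversible, with $w_A=w_B=1$ and $w_C=3$.

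Let $\Omega=\{A,B\}$. The sets $\{B\}$, $\{A,B\}$ and $\{A\}$ have isoperimetric ratios $1$, $3/2$ and $4$. Theorem~\ref{t:one}(a) with $U=\{B\}$ gives $h(\hO)=h(\Omega)=1$. However, $\hO$ is connected and $\Gamma$ is non-amenable, so $\lambda_{1,p}(\hO)>\lambda_{1,p}(\Omega)$ for all $p>1$. Hence the equality of Cheeger constants need not come from an equality of eigenvalues as $p\to1$, even for a finite reversible quotient.
\end{example}

\begin{example}
Let $G$ be the Cartesian product of the ray $\{0,1,2,\dots\}$ and $\T_2$. Give the edges in the $n$-th copy of the tree the weight $1/(n+1)$, and let $\Gamma=\Aut(\T_2)$. By Lemma~\ref{l:group}, $\pi$ is not amenable over any non-empty set.

The indicator function of $\{n,\dots,2n\}\times\{x\}$ has energy at most $5$ and mass $n+1$. Hence $\lambda_{1,p}(G)=\lambda_{1,p}(G/\Gamma)=0$ for all $p\ge1$. So case (ii) of Theorem~\ref{t:p} occurs without case (i), and the assumption $h^\pi(\hO)>h(\Omega)$ cannot be omitted from Theorem~\ref{t:one}(a).
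\end{example}

\end{document}
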